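\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Riemann surfaces with boundary near a compact set in $\CC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J\"oricke asked when every neighbourhood of a compact set $K\subset\CC^2$ contains the boundary of a Riemann surface through a given point $p$. We show that Stokes' formula is the only obstruction. The surfaces exist unless there is a 1-form which vanishes near $K$ and whose differential is nonnegative on all complex lines and positive at $p$. The main step is the approximation of closed positive currents by complex curves, with control of supports, on open subsets of $\CC^2$ that need not be pseudoconvex. An example shows that even points of the rational hull may lie on no such surfaces.
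\end{abstract}

How much of a polynomial hull can be accounted for by Riemann surfaces is one of the oldest questions in the subject. A compact Riemann surface with boundary in $K$ lies in the polynomial hull $\hat K$, and for real analytic curves this explains the whole hull \cite{W1}. Stolzenberg \cite{St} and Wermer \cite{W2} found hulls that contain no analytic disc. Their examples are limits of Riemann surfaces, so it is natural to let the boundary lie in an arbitrarily small neighbourhood of $K$. Poletsky \cite{P} showed that every point of $\hat K$ is the centre of discs with {\it most} of their boundary near $K$. In general the exceptional part of the boundary cannot be removed.

In her paper on Cantor sets in the sphere with large hull, J\"oricke \cite{J1} posed the following problem. {\it For $K\subset \CC^2$ compact and $p\in\hat K\setminus K$, find the conditions under which every neighbourhood of $K$ contains the boundary of a Riemann surface through $p$.} Her motivation was Vitushkin's question on curves in the ball with small boundary components, which Orevkov \cite{O} then answered by a direct construction. Surfaces with prescribed boundary behaviour have also been obtained in special situations, for instance for points of envelopes of holomorphy \cite{J2} and for unknotted totally real tori in the sphere \cite{DuG}. The purpose of this paper is to solve the problem for all compact sets.

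We write $A_r$ for the open $r$-neighbourhood of a set $A$, and $\BB$ for the unit ball of $\CC^2$. Forms are smooth and real unless stated otherwise. A 2-form $\alpha$ is {\it nonnegative} at a point if $\alpha(v,iv)\ge0$ for all vectors $v$ there, and {\it positive} if $\alpha(v,iv)>0$ for $v\neq0$. It need not be of type $(1,1)$, so a closed positive form is a symplectic form taming the complex structure. Positive {\it currents}, on the other hand, are always of type $(1,1)$. A {\it Riemann surface} is a compact smooth surface with boundary, embedded in $\CC^2$, whose tangent planes are complex lines. It may be disconnected.

\hd{Theorem 1.} {\it Let $K\subset\CC^2$ be compact and $p\in\CC^2\setminus K$.

{\rm a)} Exactly one of the following statements holds.
\begin{itemize}
\item[\rm(A)] For every $\ep>0$ there is a Riemann surface $X$ with $p\in X$ and $\partial X\subset K_\ep$.
\item[\rm(B)] There is a $1$-form $\beta$ on $\CC^2$ which vanishes near $K$, such that $d\beta$ is nonnegative everywhere and positive at $p$.
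\end{itemize}

{\rm b)} The same alternative holds if in {\rm(A)} we also require that $\partial X$ be homologous to zero in $K_\ep$ (with real coefficients), and in {\rm(B)} we only require that $d\beta$, rather than $\beta$, vanish near $K$.}\medskip

Stokes' formula shows that (A) and (B) exclude each other. The content of the theorem is that the absence of $\beta$ produces surfaces. The duality between positive currents and positive forms, as used by Sullivan \cite{Su}, Harvey and Lawson \cite{HL}, and for hulls by Duval and Sibony \cite{DS1}, \cite{DS2}, leads only to closed positive currents. The passage from currents to curves is our second result.

\hd{Theorem 2.} {\it Let $\Omega\subset\CC^2$ be any open set, $T$ a closed positive current on $\Omega$, and $\Omega'\Subset\Omega$ open. There are smooth closed complex curves $X_\nu$ in $\Omega'$ and numbers $c_\nu>0$ such that
\[
c_\nu[X_\nu]\to T\ \mbox{ on }\Omega',\qquad X_\nu\subset(\supp T)_{1/\nu}.
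\]
Suppose that $\tau_1,\dots,\tau_m$ are closed $2$-forms with compact support in $\Omega'$, that their classes in $H^2_c(\Omega';\RR)$ are rational, and that $\langle T,\tau_i\rangle=0$. Then one can also achieve $\int_{X_\nu}\tau_i=0$ for all $i$ and $\nu$.}\medskip

Approximation by divisors goes back to Lelong \cite{Le} and Demailly \cite{De}. The control of supports is due to Duval and Sibony \cite{DS1} and was extended by Guedj \cite{Gu}. These results concern Stein or projective manifolds, where the divisors are zero sets of holomorphic sections. We need the theorem on the complement of a compact set. There holomorphic functions extend by Hartogs' theorem, while currents and curves in general do not.

Part b) of Theorem 1 should be compared with the description of the rational hull in \cite{DS1}: the point $p$ lies outside the rational hull of $K$ if and only if some closed nonnegative form {\it of type} $(1,1)$ vanishes near $K$ and is positive at $p$. On closed four-manifolds a taming form can be replaced by a compatible one \cite{OA}. One might therefore expect the rational hull to be explained by Riemann surfaces. This is not so.

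\hd{Theorem 3.} {\it There are a compact set $K\subset\CC^2$ and a point $p\notin K$ in its rational hull such that some neighbourhood of $K$ contains the boundary of no Riemann surface through $p$.}\medskip

The proofs rest on the following observation. A real surface in $\CC^2$ is a complex curve exactly when $dz_1\wedge dz_2$ vanishes on it. As in the deformation theory of special Lagrangian surfaces \cite{M}, the linearization of this condition is Laplace's equation {\it on the surface}. That equation is controlled by the maximum principle, whatever the topology of the surface and the shape of the ambient open set. For an open set $D$ put $D^t=\{x\in D:\dist(x,\partial D)>t\}$.

\hd{Main lemma.} {\it There are constants $c_0,C_0>0$ with the following property. Let $R\ge1$, let $D\subset R\BB$ be open, let $Z$ be a smooth real surface closed in $D$, and let $0<\ep\le c_0R^{-4}$. Suppose that for each $x\in Z\cap D^3$ there are unitary coordinates $(\zeta,\zeta')$ centred at $x$ in which $Z\cap\{|\zeta|<2,|\zeta'|<2\}$ is a graph $\zeta'=\varphi(\zeta)$ over $|\zeta|<2$, with
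\[
\|\varphi\|_{C^4}\le c_0,\qquad \|\partial\varphi/\partial\bar\zeta\|_{C^3}\le\ep .
\]
Then there is a map $\eta:Z\cap D^{12}\to\CC^2$ with $\|\eta\|_{C^1}\le C_0R^2\ep$ such that $x\mapsto x+\eta(x)$ embeds $Z\cap D^{12}$ as a complex curve.}

\hd{Proof.} Norms on $Z$ are taken in the graph charts, and $C$ denotes absolute constants. The charts orient $Z\cap D^3$ consistently. Give it the induced metric, with area form $dA$ and Laplacian $\Delta$, and let $\partial,\db$ refer to the corresponding conformal structure. In a chart this structure has Beltrami coefficient $O(\ep)$ in $C^3$. Hence the restrictions of $z_1,z_2$ to $Z$ satisfy
\[
\|\db z_i\|_{C^2}+\|dz_1\wedge dz_2\|_{C^2}\le C\ep,\qquad |\Delta z_i|\le C\ep .
\]
In particular $\Delta|z|^2=4+O(R\ep)\ge2$ if $c_0$ is small.

Choose a compact smoothly bounded $Z'$ with $Z\cap D^5\subset Z'\subset Z\cap D^4$. It has no closed component, since $|z|^2$ is strictly subharmonic. Choose a cutoff $\chi$ supported in $D^{10}$, equal to $1$ on $D^{11}$, with $\|\chi\|_{C^1}\le C$. For a complex function $g\in C^{0,1/2}(Z)$ supported in $\supp\chi$, let $u$ solve $\Delta u=g$ on $Z'$, $u=0$ on $\partial Z'$. Comparison with $R^2-|z|^2$ gives $|u|\le CR^2\sup|g|$. The interior Schauder estimates then give
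\begin{equation}\label{schauder}
\|u\|_{C^{2,1/2}(Z\cap D^9)}\le CR^2\|g\|,\qquad \|g\|:=\|g\|_{C^{0,1/2}} .
\end{equation}
The function $N=|\partial z_1|^2+|\partial z_2|^2$ is bounded below. Put
\[
\eta_1=\langle\partial u,\partial z_2\rangle/N,\qquad \eta_2=-\langle\partial u,\partial z_1\rangle/N .
\]
Since the $(1,0)$-covectors at a point form a line, $\eta_1\partial z_2-\eta_2\partial z_1=\partial u$. Therefore
\begin{equation}\label{lagr}
d(z_1+\eta_1)\wedge d(z_2+\eta_2)=\tfrac i2\,g\,dA+E(g),
\end{equation}
where
\[
E(g)=dz_1\wedge dz_2+d(\eta_1\db z_2-\eta_2\db z_1)+d\eta_1\wedge d\eta_2 .
\]
Let $\Phi(g)=2i\chi E(g)/dA$. By (\ref{schauder}),
\[
\|\Phi(0)\|\le C\ep,\qquad
\|\Phi(g)-\Phi(g')\|\le C\big(\ep R^2+R^4(\|g\|+\|g'\|)\big)\|g-g'\| .
\]
For small $c_0$ the map $\Phi$ is a contraction of the ball $\|g\|\le2C\ep$. At its fixed point (\ref{lagr}) vanishes on $Z\cap D^{11}$, and $\|\eta\|_{C^1}\le C_0R^2\ep$ is small. Two points with the same image under $x\mapsto x+\eta(x)$ would lie in one chart, where this map is injective. So the image of $Z\cap D^{12}$ is an embedded $C^1$ surface with complex tangent planes. Such a surface is a complex curve. \qed

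\hd{Preparation of the proof of Theorem 2.} We shall replace $T$ by the curvature of a line bundle which is trivialized away from $\supp T$. Then we write down an almost holomorphic section of a high power of this bundle and apply the main lemma to its zero set.

Let $\omega$ be the Euclidean K\"ahler form, and normalize $d^c$ by $dd^c\log|f|=[f=0]$. For small $r>0$ fix a probability measure on the group of motions $g(z)=Az+b$, $A\in U(2)$, with a smooth density that is positive exactly on $\{\|A-I\|<r,\ |b|<r\}$. Denote by $T_r$ the average of the currents $g_*T$. These motions move the points of $\BB$ by less than $2r$.

\hd{Lemma 1.} {\it Let $T$ be a closed positive current on $\Omega\subset\BB$ with support $S$. On $\Omega^{2r}$ the current $T_r$ is a smooth closed $(1,1)$-form. At each point it is either positive or zero. It is positive on $S_r$ and zero outside $S_{2r}$, and $T_r\to T$ as $r\to0$.}

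\hd{Proof.} Averaging over $b$ is a convolution, so only positivity needs proof. Suppose $x\in S_r$ or $T_r(x)\ne0$. Then $x=A_0y_0+b_0$ with $y_0\in S$ and with positive density at $(A_0,b_0)$. The density at $(A,x-Ay)$ is bounded below for $A$ in a neighbourhood $\mathcal N$ of $A_0$ and $y$ in a ball $V$ about $y_0$. Integrating the coefficients of $T$ over $V$ gives a nonzero semipositive Hermitian form $h$, and
\[
T_r(x)(v,iv)\ge c\int_{\mathcal N}h(A^{-1}v)\,dA .
\]
For $v\neq 0$ this is positive, since $A^{-1}v$ fills an open subset of a sphere. \qed

The next lemma replaces H\"ormander's theorem. Its estimate belongs to the $L^2$ theory on positive currents of Berndtsson and Sibony \cite{BS}.

\hd{Lemma 2.} {\it Let $W\subset\BB$ be open and $T$ a bounded closed nonnegative $(1,1)$-form on $W$. Let $\Theta$ be a bounded $2$-form on $W$ such that $T\ge c\,\omega$, $c>0$, on the support of $\Theta^{0,2}$. Then there is a real $1$-form $\gamma$ with coefficients in $L^2(W)$, vanishing where $T=0$, such that the current $\Theta-d\gamma$ is of type $(1,1)$.}

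\hd{Proof.} Let $\phi\in C_c^\infty(W)$ be complex valued. Since $T$ is closed, $\int d\phi\wedge d\bar\phi\wedge T=0$. Hence
\[
\int i\partial\phi\wedge\db\bar\phi\wedge T=\int i\partial\bar\phi\wedge\db\phi\wedge T=:J .
\]
Write $\omega=d\lambda$ with $\lambda$ bounded. Stokes' formula and the Cauchy--Schwarz inequality give
\[
\int|\phi|^2\omega\wedge T=-\int d|\phi|^2\wedge\lambda\wedge T\le CJ^{1/2}\Big(\int|\phi|^2\omega\wedge T\Big)^{1/2}.
\]
With $G=\{T\ne0\}$ it follows that
\[
\Big|\int\phi\,\Theta^{0,2}\wedge dz_1\wedge dz_2\Big|\le C'\Big(\int|\phi|^2\omega\wedge T\Big)^{1/2}\le C''\|\db\phi\|_{L^2(G)} .
\]
By the Riesz representation theorem there is a $(0,1)$-form $\gamma'\in L^2(G)$ whose extension by zero satisfies $\db\gamma'=\Theta^{0,2}$ on $W$. Take $\gamma=\gamma'+\overline{\gamma'}$. \qed

In Propositions 1 and 2 the current $T$ of Theorem 2 is assumed smooth, $S$ is its support, and we fix open sets $\Omega'\Subset W'\Subset W\Subset\Omega\subset\BB$.

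\hd{Proposition 1.} {\it For every $\delta>0$ there are a closed $(1,1)$-form $T'$ on $W$ and an integer $q\ge1$ with the following properties.
\begin{itemize}
\item $|T'-T|<\delta$ on $W$, and $\int T'\wedge\tau_i=0$ for all $i$.
\item At each point $T'$ is positive or zero. It is positive on $S\cap W$ and zero outside $S_\delta$.
\item $qT'$ is the Chern form of a Hermitian holomorphic line bundle $L$ on $W$ which has a holomorphic section $\sigma_0$ of norm $1$ on $W\setminus\overline{S_\delta}$.
\end{itemize}}

\hd{Proof.} Let $r<\delta/12$ be small. Take a finite union $M$ of closed cubes of a grid of diameter less than $r$, with $\overline W\subset\operatorname{int}M$ and $M\subset\Omega^{12r}$. Let $A$ be the union of those cubes of $M$ that are not contained in $S_r$. Then $A\cap S=\emptyset$ and $M\setminus A\subset S_r$. So $T$ defines a class $[T]\in H^2(M,A;\RR)$. Choose closed forms $\Theta_1,\dots,\Theta_b$, defined near $M$ and vanishing near $A$, whose classes form a basis of this space.

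Apply Lemma 2 on $\operatorname{int}M$ to $\Theta_j$ and the form $T_{2r}$. We get forms $\gamma_j$ vanishing outside $S_{4r}$. Convolve with a mollifier $\rho$ of radius less than $r$ and than $\dist(W,\partial M)$. The forms
\[
\Theta_j'=(\Theta_j-d\gamma_j)*\rho
\]
are smooth near $\overline W$, closed, of type $(1,1)$, and zero outside $S_{5r}$. Put
\[
T'=T_{6r}+\sum t_j\Theta_j' .
\]
The form $T_{6r}$ is uniformly positive on $\overline W\cap\overline{S_{5r}}$. So for small $r$, and then small $t_j$, the second property holds and $|T'-T|<\delta$.

Let $c$ be a smooth 2-chain in $W$ with boundary outside $\overline{S_\delta}$. It is a cycle of the pair $(M,A)$. The motions in $T_{6r}$ keep $\partial c$ off $S$, the translations in $\rho$ keep it in $A$, and $\gamma_j*\rho$ vanishes on $\partial c$. Hence
\begin{equation}\label{periods}
\int_cT'=\langle a,c\rangle,\qquad a=[T]+\sum t_j[\Theta_j]\in H^2(M,A;\RR).
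\end{equation}
The classes whose restrictions to $\Omega'$ annihilate all $\tau_i$ form a rational subspace containing $[T]$. Choose the small $t_j$ so that $a$ is a rational point of this subspace, and choose $q$ so that $qa$ is integral. By (\ref{periods}), $\int T'\wedge\tau_i=0$.

Since $qT'$ has integral periods, it is the Chern form of a Hermitian line bundle with a unitary connection. On $W_0=W\setminus\overline{S_\delta}$ the connection is flat, and its holonomy is a character of $H_1(W_0;\ZZ)$. By (\ref{periods}) this character is trivial on cycles that bound in $W$. The circle group is divisible, so the character is induced by a character of $H_1(W;\ZZ)$. Tensor with the dual of the corresponding flat bundle. The curvature is unchanged, and there is now a parallel section $\sigma_0$ of norm $1$ on $W_0$. The curvature has type $(1,1)$, so the connection defines a holomorphic structure, and $\sigma_0$ is holomorphic. \qed

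Next we pass to a piecewise pluriharmonic potential. Consider finitely many triples $(V_j,\sigma_j,\chi_j)$. Here the open sets $V_j$ cover $W'$, $\sigma_j$ is a holomorphic section of $L$ without zeros on $V_j$, and $\chi_j:W'\to[0,1]$ is smooth with support in $V_j$. Call $j$ {\it leading} at $y\in V_j$ if $|\sigma_i(y)/\sigma_j(y)|\le1$ whenever $y\in V_i$. We call the family a {\it system} if
\begin{itemize}
\item[(S1)] $\chi_j=1$ near every point at which $j$ is leading;
\item[(S2)] for $i\ne j$ the function $|\sigma_i/\sigma_j|$ is not identically $1$ on any open set.
\end{itemize}
Let $I$ be the set of leading indices at a point. By continuity, on a small ball about that point there is $\kappa>0$ such that
\begin{equation}\label{dom}
\chi_j=1\ \ (j\in I),\qquad |\sigma_j|\le e^{-\kappa}\max_{i\in I}|\sigma_i|\ \mbox{ on }\supp\chi_j\ \ (j\notin I).
\end{equation}
By (S1) the leading indices at nearby points belong to $I$. So, with $e$ a local holomorphic frame of $L$, the local expressions $dd^c\max_{i\in I}\log|\sigma_i/e|$ define a closed positive current $P$ on $W'$. Let $\Gamma$ be the set of points with more than one leading index.

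\hd{Proposition 2.} {\it For small $\delta$ the bundle $L$ of Proposition 1 has a system on $W'$ with $\Gamma\subset S_{4\delta}$ and
\[
P=q\,T'*\rho+dd^c\mu,\qquad |\mu|\le\delta,
\]
where $\rho$ is a mollifier of radius $3\delta$.}

\hd{Proof.} Take $\rho$ radial and positive exactly on the open ball of radius $3\delta$. Write $|e|=e^{-u}$ for a frame $e$ on a ball, so that $dd^cu=qT'$. The function $\psi=u*\rho-u$ does not depend on the frame, since convolution with $\rho$ fixes pluriharmonic functions. So $\psi$ is defined and smooth near $\overline{W'}$, and $\psi\ge0$. Moreover $\psi(x)>0$ exactly when $T'\not\equiv0$ on the ball of radius $3\delta$ about $x$, that is, exactly when $T'*\rho$ is positive at $x$. Thus $\psi>0$ on $S_{3\delta}$ and $\psi=0$ outside $S_{4\delta}$.

From now on use the metric $|e|=e^{-u-\psi}$. Its Chern form is $qT'*\rho$, and $\log|\sigma_0|=-\psi$. Put $V_0=W'\setminus\overline{S_\delta}$. Let $\chi_0$ vanish near $\overline{S_\delta}$ and equal $1$ outside $S_{2\delta}$. Choose $0<c<\delta/3$ with $\psi\ge3c$ on $\overline{W'}\cap\overline{S_{2\delta}}$.

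The Chern form is positive on the compact set $Y=\{x\in\overline{W'}:\psi(x)\ge c\}$. By Taylor's formula there are $r_0,c_1,C_1>0$ such that each $x\in Y$ has a holomorphic frame $\sigma_x$ on the ball $|y-x|<3r_0$ with
\[
-2c-C_1|y-x|^2\le\log|\sigma_x(y)|\le-2c-c_1|y-x|^2 .
\]
Let $\chi_x$ equal $1$ for $|y-x|\le r_0$ and vanish for $|y-x|\ge2r_0$. Put $c_2=\min(c,c_1r_0^2)$. Take a finite $h$-net $x_1,\dots,x_N$ in $Y$, with $h<r_0$ and $C_1h^2<c_2/3$. Let $V_j,\sigma_j,\chi_j$ be the ball, the frame and the cutoff of $x_j$, restricted to $W'$.

Put $\mu(y)=\max\{\log|\sigma_j(y)|:y\in V_j\}$. On $Y$ the net gives $\mu\ge-2c-c_2/3$. Off $Y$ the section $\sigma_0$ gives $\mu>-c$. On the other hand, for every $j\ge0$ we have $\log|\sigma_j|\le-2c-c_2$ at all points of $V_j$ in the closure of $\{\chi_j\ne1\}$. This proves (S1), and $-3c<\mu\le0$. Outside $S_{4\delta}$ only the index $0$ is leading. Multiplying $\sigma_1,\dots,\sigma_N$ by generic constants close to $1$ preserves these conclusions and gives (S2). Finally $P=dd^c(u+\psi+\mu)$. \qed

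The following construction is in the spirit of Donaldson's \cite{Do}. Our errors are exponentially small, so a crude transversality estimate suffices.

\hd{Proposition 3.} {\it Given a system on $W'$, there are for large $k$ smooth closed complex curves $X_k$ in $\Omega'$ such that $k^{-1}[X_k]\to P$. For every $r>0$ they lie in $\Gamma_r$ when $k$ is large. For every closed $2$-form $\tau$ with compact support in $\Omega'$ they satisfy $\int_{X_k}\tau=k\int c_1(L)\wedge\tau$ when $k$ is large.}

\hd{Proof.} Fix $\Omega'\Subset W_1\Subset W'$. Consider the smooth section
\[
s_k=\sum_j p_j\chi_j\sigma_j^k,\qquad p_j=1+\xi_{j0}+\xi_{j1}z_1+\xi_{j2}z_2,\quad|\xi_{jl}|\le\tfrac16,
\]
of $L^k$, and let $Z_k$ be its zero set in $W_1$. Note that $\frac12\le|p_j|\le\frac32$ on $\BB$. Outside any neighbourhood of $\Gamma$ one term dominates the sum for large $k$, so $Z_k$ lies in that neighbourhood.

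Cover $\overline{W_1}$ by finitely many balls such that (\ref{dom}) holds on the doubled balls, with a common $\kappa$. For $y\in\overline{W_1}$ choose a leading index $j(y)$. With $I$ the index set of a doubled ball containing $y$, put
\[
F_y=s_k/\sigma_{j(y)}^k,\qquad H_y=\sum_{i\in I}p_i\,(\sigma_i/\sigma_{j(y)})^k .
\]
The function $H_y$ is holomorphic. Within distance $1/k$ of $y$ we have $|\sigma_i/\sigma_{j(y)}|\le1+C/k$ for $i\in I$. Hence, there,
\begin{equation}\label{der}
|\nabla^mF_y|\le C_mk^m,\qquad|\nabla^m(F_y-H_y)|\le C_mk^me^{-\kappa k}\qquad(m\ge0).
\end{equation}

Choose the $\xi_{jl}$ independently and uniformly at random. Near $y$ the function $F_y$ equals $p_{j(y)}$ plus terms independent of $p_{j(y)}$. So the probability that $|F_y(y)|+|\partial F_y(y)|\le k^{-7}$ is $O(k^{-42})$. A $k^{-10}$-net in $\overline{W_1}$ has $O(k^{40})$ points. For large $k$ we can therefore fix the $\xi_{jl}$ so that this inequality fails at every point $y$ of the net. By (\ref{der}),
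\begin{equation}\label{transv}
|F_y|+|\partial F_y|\ge\tfrac12k^{-7}\quad\mbox{within distance $100k^{-10}$ of each such $y$,}
\end{equation}
and the same holds for $H_y$.

Dilate by $\lambda=k^{10}$. For $x\in Z_k$ and $y$ a nearest point of the net, consider
\[
\zeta\mapsto\lambda F_y(x+\zeta/\lambda)/|\partial F_y(x)|,\qquad \zeta\in\CC^2,\ |\zeta|<10 .
\]
The complex linear part of this function at $0$ has norm $1$. By (\ref{der}) and (\ref{transv}) its derivatives of order $m\ge2$ are $O(k^{17-9m})=O(1/k)$. It differs from a holomorphic function by an exponentially small amount, together with its derivatives. By the implicit function theorem, $\lambda Z_k$ satisfies the hypotheses of the main lemma for large $k$, with $D=\lambda W_1$, $R=\lambda$ and $\ep=e^{-\kappa k/2}$. Apply the lemma, scale back, and intersect with $\Omega'$. We obtain a smooth closed complex curve $X_k$ in $\Omega'$ which is an exponentially small $C^1$ perturbation of $Z_k$.

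It remains to find the limit. On one of the balls of the covering put $H=\sum_{i\in I}p_i(\sigma_i/e)^k$. By (\ref{der}) and (\ref{transv}), the surfaces $X_k$, $Z_k$ and $\{H=0\}$ are exponentially $C^1$-close graphs at scale $1/\lambda$. Their areas grow at most polynomially in $k$. So the integrals of a fixed test form over them differ by $o(1)$. The plurisubharmonic functions $k^{-1}\log|H|$ are uniformly bounded above. They converge to $\max_{i\in I}\log|\sigma_i/e|$ at all points with only one leading index, hence almost everywhere by (S2), hence in $L^1_{\rm loc}$. The Poincar\'e--Lelong formula gives $k^{-1}[X_k]\to P$.

Finally, $Z_k$ is the transversal zero set of a section of $L^k$, so it is Poincar\'e dual to $kc_1(L)$. The small deformation from $Z_k$ to $X_k$ does not change the integral of a closed form $\tau$. \qed

\hd{Proof of Theorem 2.} Shrinking $\Omega$ and scaling, we may assume $\Omega\subset\BB$. Convergence of positive currents can be checked on a countable set of test forms. So it suffices to approximate $T$ on finitely many test forms by a multiple of a curve that lies in a given neighbourhood of $\supp T$ and annihilates the $\tau_i$. By Lemma 1 we may replace $T$ by the smooth form $T_r$ and shrink $\Omega$. This preserves the conditions $\langle T,\tau_i\rangle=0$, since $g^*\tau_i-\tau_i$ is the differential of a form with compact support in $\Omega$. Now apply Propositions 1, 2 and 3. For small $\delta$ the current $P/q$ is close to $T$. For large $k$ the current $(kq)^{-1}[X_k]$ is close to $P/q$, we have $X_k\subset S_{5\delta}$, and $\int_{X_k}\tau_i=kq\int T'\wedge\tau_i=0$. \qed

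\hd{Preparation of the proof of Theorem 1.} We treat parts a) and b) together. Let $U\subset\frac12\BB$ be open. Call a real current $T$ of degree 2 with compact support in $\CC^2$ {\it $U$-admissible} if it is closed and positive outside some compact set $C\subset U$. In case b) we require in addition that $dT=0$ on all of $\CC^2$. Define
\[
H(U)=U\cup\bigcup\{\supp T:\ T\mbox{ is $U$-admissible}\}.
\]
Fix a smooth convex function $\vartheta$ on $\RR$ which vanishes on $(-\infty,0]$ and has $\vartheta'>0$ on $(0,\infty)$. We use three simple facts.

(H1) {\it $H(U)\subset\frac12\BB$.} Indeed, if $C\subset R\BB$ then $\langle T,dd^c\vartheta(|z|^2-R^2)\rangle=0$, so $T$ vanishes for $|z|>R$.

(H2) {\it $H(U)$ is open. It is the increasing union of the sets $H(U')$ with $U'\Subset U$, and $H(U')\Subset H(U)$ for each such $U'$.} This follows by translating admissible currents.

(H3) {\it For every compact $Y\subset H(U)$ there are a smooth $U$-admissible $T$, with compact set $C\subset U$ as in the definition, and $c>0$, such that $T\ge c\,\omega$ on $Y\setminus C$.} By Lemma 1, each point of $Y\setminus U$ has a neighbourhood on which some smooth admissible form is positive. Add finitely many of these forms, and enlarge $C$ to contain the rest of $Y$.

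The next lemma says that inside $H(U)$ positivity is no constraint.

\hd{Lemma 3.} {\it Let $\Theta$ be a real current of degree $2$ with compact support which is positive outside a compact set $Y\subset H(U)$. Suppose that $\supp d\Theta\subset U$, and in case {\rm b)} that $d\Theta=0$. Then $\supp\Theta\subset H(U)$.}

\hd{Proof.} As in (H1), $\supp\Theta\subset\frac12\BB$. Suppose $x\in\supp\Theta\setminus H(U)$. After mollifying and slightly enlarging $Y$, we may assume that $\Theta$ is smooth and $\Theta(x)\ne0$. Take $T$ and $C$ from (H3), and enlarge $C$ to contain $\supp d\Theta$. Lemma 2 on $\BB\setminus C$ gives a form $\gamma$, supported in $\supp T$, which we extend by zero. Let
\[
\Theta_1=(\Theta-d\gamma)*\rho,
\]
with $\rho$ a mollifier of small radius $r$. Outside $\overline{C_r}$ this form is closed and of type $(1,1)$, and in case b) it is closed everywhere. Outside the closed $r$-neighbourhood of $C\cup\supp T$ it is nonnegative. It is nonnegative and nonzero at $x$.

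By Lemma 1, $T_{2r}$ is nonnegative outside $C_{5r}$ and positive on the compact set $\overline{(\supp T)_r}\setminus C_{5r}$. So for large $\Lambda$ the form $\Theta_1+\Lambda T_{2r}$ is nonnegative outside $C_{5r}\Subset U$. It is therefore $U$-admissible, and it does not vanish at $x$. Thus $x\in H(U)$, a contradiction. \qed

\hd{Lemma 4.} {\it The open set $H(U)$ is pseudoconvex.}

\hd{Proof.} We verify the criterion with Hartogs figures \cite{DG}. Let $\mathbb D$ be the unit disc. Let $f$ be a biholomorphic map of a neighbourhood of $\overline{\mathbb D}{}^2$ which sends $(\{0\}\times\overline{\mathbb D})\cup(\overline{\mathbb D}\times\partial\mathbb D)$ into $H(U)$. For $0<|a|<1$, the two discs $\{a\}\times\mathbb D$ and $\{0\}\times\mathbb D$, with multiplicities $1$ and $-1$, form a cycle together with the cylinder $[0,a]\times\partial\mathbb D$. Its image under $f$ satisfies the hypotheses of Lemma 3. Hence $f(\{a\}\times\mathbb D)\subset H(U)$. \qed

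\hd{Proof of Theorem 1.} We may assume $K\cup\{p\}\subset\frac14\BB$, and we consider only small $\ep$.

\hd{Step 1.} {\it {\rm(A)} and {\rm(B)} exclude each other.} If both held, then for small $\ep$ we would have $0=\int_{\partial X}\beta=\int_Xd\beta>0$. In case b) the first equality holds because $\beta$ is closed on $K_\ep$ and $\partial X$ bounds there.

\hd{Step 2.} {\it If $p\in H(K_\ep)$ for all small $\ep$, then {\rm(A)} holds.} Let $p\notin \overline{K_{4\ep}}$. Take a $K_\ep$-admissible $T$ with $p\in\supp T$, and let $C\subset K_\ep$ be its compact set. Apply Theorem 2 with $\Omega=\BB\setminus C$ and $\Omega'=\frac34\BB\setminus\overline{K_\ep}$. By (H1) the curves $X_\nu$ stay away from the sphere $\frac34\partial\BB$ for large $\nu$. Since $p\in\supp T$, they contain points $p_\nu\to p$.

Let $f$ be a smooth function equal to $0$ near $\overline{K_\ep}$ and to $1$ outside $K_{2\ep}$. For a regular value $t\in(0,1)$ of $f|_{X_\nu}$, the set $X=X_\nu\cap\{f\ge t\}$ is a Riemann surface with $\partial X\subset K_{2\ep}$. For large $\nu$ its translate by $p-p_\nu$ passes through $p$ and has boundary in $K_{3\ep}$. This settles case a).

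In case b), note that the image of $H_1(K_{2\ep};\QQ)$ in $H_1(K_{3\ep};\QQ)$ has finite dimension. Choose closed 1-forms $\theta_1,\dots,\theta_m$ on $K_{3\ep}$, with rational periods, which separate the elements of this image. Let $\chi\in C_c^\infty(K_{3\ep})$ equal $1$ near $\overline{K_{2\ep}}$. The forms $\tau_i=d(\chi\theta_i)$ have compact support in $\Omega'$. Their classes are rational, being the images of the $[\theta_i]$ under the coboundary map. Also $\langle T,\tau_i\rangle=0$, because $T$ is closed. So we may assume
\[
\int_{\partial X}\theta_i=\int_X\tau_i=\int_{X_\nu}\tau_i=0\qquad(i=1,\dots,m).
\]
Then $\partial X$ bounds in $K_{3\ep}$, and its translate bounds in $K_{4\ep}$.

\hd{Step 3.} {\it If $p\notin H(U)$ for some $U=K_\ep$, then {\rm(B)} holds.} By Lemma 4 there is a smooth strictly plurisubharmonic exhaustion $\phi$ of $H(U)$ with $\phi<0$ on $K$. Put $Y=\{\phi\le1\}$. By (H2) there are an open set $U'$ with $K\subset U'\Subset U$ and a number $b>1$ such that
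\[
Y\subset H(U')\subset\{\phi<b\}.
\]
Let $\chi\in C_c^\infty(H(U))$ equal $1$ near $\{\phi\le b\}$, and put $\beta_0=d^c(\chi\,\vartheta(\phi))$. This form vanishes near $K$. Its differential is nonnegative on $\{\phi\le b\}$ and positive on $\{0<\phi\le b\}$.

Let $\mathcal F$ be the space of 1-forms on $\CC^2$ which are closed near $Y$ and, in case a), vanish near $K$. Put $E=\overline\BB\setminus\{\phi<1\}$. We claim that $d(\beta_0+\beta_1)$ is positive on $E$ for some $\beta_1\in\mathcal F$.

Suppose not. In the space of continuous $(1,1)$-forms on $E$, the affine subspace $(d\beta_0+d\mathcal F)^{1,1}$ then misses the open cone of positive forms. The Hahn--Banach theorem gives a nonzero positive current $T$, supported in $E$, with
\begin{equation}\label{hb}
\langle T,d\beta\rangle=0\quad(\beta\in\mathcal F),\qquad\langle T,d\beta_0\rangle\le0 .
\end{equation}
Forms supported off $Y$ belong to $\mathcal F$, so $\supp dT\subset Y$.

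Let $\theta$ be a closed 1-form on $H(U')$, and in case a) assume that it is exact on $U'$. In case a) we can subtract an exact form so that $\theta$ vanishes near $K$. In both cases $\theta$ then agrees near $Y$ with an element of $\mathcal F$. Hence $\langle dT,\theta\rangle=0$. By de Rham's theorem, the class of $dT$ in $H_1(H(U');\RR)$ comes from $H_1(U';\RR)$ in case a), and is zero in case b). So there is a current $Q$ with compact support in $H(U')$ such that $d(T-Q)$ is supported in $U'$, or is zero, respectively. Lemma 3, applied to $T-Q$ and $U'$, gives
\[
\supp T\subset H(U')\cap E\subset\{1\le\phi<b\}.
\]
There $d\beta_0$ is positive, which contradicts (\ref{hb}). The claim is proved.

The form $d(\beta_0+\beta_1)$ is positive on $E$, which contains $p$. On $\{\phi<1\}$ it equals $d\beta_0$ and is nonnegative. Let $\chi'\in C_c^\infty(\BB)$ equal $1$ on $\{|z|^2\le\frac34\}$. For large $\Lambda$ the form
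\[
\beta=\chi'(\beta_0+\beta_1)+\Lambda\,d^c\vartheta(|z|^2-\tfrac12)
\]
satisfies (B). \qed

\hd{Corollary.} {\it Let $K^s$ be the union of $K$ and the set of points satisfying {\rm(A)} in part {\rm a)}. Then $K^s$ is compact and has a basis of pseudoconvex neighbourhoods. It contains the support of every closed positive current on $\CC^2\setminus K$ whose support is bounded.}

\hd{Proof.} The three steps show that $K^s=\bigcap_\ep H(K_\ep)$. The first assertion follows from (H2) and Lemma 4. A current as in the second assertion becomes $K_\ep$-admissible after multiplication by a cutoff which vanishes near $K$ and equals $1$ outside $K_{\ep/2}$. \qed

We turn to the example. For forms invariant under the torus, the difference between taming and K\"ahler forms is the difference between monotone maps and gradients of convex functions. Three segments arranged as a pinwheel distinguish the two. Tubes over three convex sets were used for polynomial hulls by Rosay \cite{R}.

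\hd{Proof of Theorem 3.} On $(\CC^*)^2$ write $z_l=e^{x_l+iy_l}$ and $\Log z=x\in\RR^2$. For $j\in\ZZ/3$ let $e_j\in\RR^2$ be the unit vector with argument $2\pi j/3$, and let $I_j$ be the segment from $e_j$ to $2e_{j+1}$. The three segments are disjoint. Let $\Pi$ be the convex hull of their union.

\hd{Step 1.} {\it A nonnegative form.} Choose $n_0$ with $\langle n_0,x-x'\rangle>0$ for $x\in I_0$, $x'\in I_1$. Let $n_j$ be its rotation by $2\pi j/3$. Since $\sum n_j=0$, there are vectors $a_j$ with $a_j-a_{j+1}=n_j$. For small $r$, the map equal to $a_j$ on $(I_j)_{3r}$ is monotone, that is, it satisfies $\langle m(x)-m(x'),x-x'\rangle\ge0$.

By the theorem of Debrunner and Flor \cite{DF}, a monotone map with values in a compact convex set can be extended to any further point, remaining monotone with values in that set. By Zorn's lemma our map extends to a bounded monotone map on $\RR^2$. Such a map is continuous almost everywhere \cite{AA}. Mollifying it, we get a smooth monotone map $m$ equal to $a_j$ on $(I_j)_{2r}$.

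Put $\alpha=m_1(x)\,dy_1+m_2(x)\,dy_2$. For a vector $v=v'+iv''$ in the coordinates $x+iy$,
\[
d\alpha(v,iv)=\langle Dm\,v',v'\rangle+\langle Dm\,v'',v''\rangle\ge0 .
\]
On a segment joining $I_0$ to $I_1$ there is a point $x_0\in\Pi$ at which the symmetric part of $Dm$ is not zero. Fix $p$ with $\Log p=x_0$. Then $d\alpha$ is positive on all complex lines at $p$ except at most one.

\hd{Step 2.} {\it The set $K$.} Let $Q=\Log^{-1}(\bigcup I_j)$ and $G=\Log^{-1}(\bigcup\overline{(I_j)_r})$. Let $\Sigma_l$ be the hypersurface $\{y_l-|x|^2\in2\pi\ZZ\}$, and put
\[
K(t)=\{z\in G:\ \dist(y_l-|x|^2,2\pi\ZZ)\ge t,\ l=1,2\}.
\]
We claim that for some $t>0$ every polynomial with a zero on $Q$ has a zero on $K(t)$.

Otherwise there are algebraic curves $V_\nu$ which meet $Q$ and miss $K(1/\nu)$. A subsequence of the sets $V_\nu\cap G$ has a Hausdorff limit $V$. It meets $Q\subset\operatorname{int}G$ and lies in $\Sigma_1\cup\Sigma_2$. A smooth strictly plurisubharmonic function cannot have a local maximum on $V$ at a point of $\operatorname{int}G$. Indeed, subtracting a small quadratic term would make the maximum strict, and this would produce local maxima on the curves $V_\nu$.

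The function $|x|^2-y_1$ is locally defined, strictly plurisubharmonic, and locally constant on $\Sigma_1$. Hence $V\cap\operatorname{int}G$ has no point outside $\Sigma_2$. The function $|x|^2-y_2$ now shows that $V\cap\operatorname{int}G$ is empty. This contradiction proves the claim. Fix such a $t$ and put $K=K(t)$. Since $m$ is locally constant near $\Log K$, we have $p\notin K$.

\hd{Step 3.} {\it The point $p$ is in the rational hull of $K$.} Let $f$ be a polynomial without zeros on $K$. By Step 2 it has none near $Q$. The mean $N(x)$ of $\log|f|$ over the torus $\Log^{-1}(x)$ is a convex function. The current $dd^c(N\circ\Log)$ is the average of the rotations of $[f=0]$. So $N$ is affine near $x$ exactly when $f$ has no zero on $\Log^{-1}(x)$.

Near $I_j$ we thus have $N=\ell_j$, with $\ell_j$ affine and $\ell_j\le N$ everywhere. The function $g_j=\ell_j-\ell_{j+1}$ is nonnegative near $2e_{j+1}\in I_j$ and nonpositive near $e_{j+1}\in I_{j+1}$. Hence
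\[
g_j(0)=2g_j(e_{j+1})-g_j(2e_{j+1})\le0 .
\]
Since $\sum g_j=0$, equality holds for each $j$. So $g_j$ vanishes at $2e_{j+1}$ and is nonnegative near that point, which forces $g_j\equiv0$. By convexity $N=\ell_0$ near $\Pi$. Therefore $f(p)\ne0$.

\hd{Step 4.} {\it There are no surfaces.} Choose $\ep$ so small that $K_{2\ep}$ lies in $\Log^{-1}(\bigcup(I_j)_{2r})$ and misses $\Sigma_1\cup\Sigma_2$. On $K_{2\ep}$ the functions $y_1,y_2$ have single valued branches, and $\alpha$ is exact. Suppose that $X$ is a Riemann surface with $p\in X$ and $\partial X\subset K_\ep$. After a small unitary rotation about $p$ we have $\partial X\subset K_{2\ep}$, and $d\alpha$ is positive on the tangent line of $X$ at $p$. The functions $z_1,z_2$ have logarithms on $\partial X$, so $X\subset(\CC^*)^2$ by the argument principle. Then $0=\int_{\partial X}\alpha=\int_Xd\alpha>0$, a contradiction. \qed

\hd{Remark 1.} {\it The obstructions given by polynomials do not suffice.} By the argument principle, (A) fails if some polynomial vanishes at $p$ and has a continuous logarithm on $K$. In Theorem 3 no such polynomial exists. By Theorem 1 there is nevertheless a form $\beta$ as in (B), and by \cite{DS1} its differential cannot be of type $(1,1)$.

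\hd{Remark 2.} {\it For a Cantor set the conditions {\rm(A)} of parts {\rm a)} and {\rm b)} coincide.} Indeed, each neighbourhood contains a smaller one whose cycles bound in the first. So $K^s$ lies in the rational hull. The Cantor set of \cite{J1} is rationally convex, and hence no point of the ball contained in its polynomial hull satisfies (A).

\medskip
Dimension two is used in an essential way, both in Proposition 3, where curves are zero sets of sections, and in the main lemma. We do not know whether Theorem 1 holds in $\CC^n$ for $n\ge3$.

\end{document}
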